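\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\LR}{\mathfrak{L}_{\mathcal{R}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Time--Uniform Master Equations\\ for an Impurity Driven by Arbitrary Light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite--level impurity with a polynomial coupling of strength $\lambda$ to thermal free fermions, driven by a pump of any strength and any time dependence. If the reservoir correlations have a finite first moment, a causal time--local master equation reproduces its dynamics within $\mathcal O(\lambda^2)$ at all times. No irreducibility is needed, and the rate is optimal. In general the equation cannot be of Lindblad form: for a driven three--level atom, every Lindblad equation with jump rates at most one makes an error larger than $1/10$, at arbitrarily small couplings. For analytic form factors we obtain an exact master equation with a convergent perturbation series. Finally, the bound $|\lambda|^{1-\varepsilon}$ of Bru and de Siqueira Pedra for their Lindblad equation is improved to $|\lambda|$, under weaker hypotheses, and this rate is shown to be optimal.
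\end{abstract}

\section{Introduction}

The theory of optical pumping describes an impurity in a crystal by a master equation that involves only atomic degrees of freedom. Since the pump acts much longer than the relaxation time, a microscopic justification of this equation has to be uniform in time.

Such a justification was given by Bru and de Siqueira Pedra \cite[Theorem 3.1]{BP}, for an atom coupled with strength $\lambda$ to free fermions through a polynomial in the fields. For block--diagonal initial states, they approximate the populations by a Lindblad equation up to $C_\varepsilon|\lambda|^{1-\varepsilon}$. They assume analytic form factors, a resonant monochromatic pump of strength $\mathcal O(\lambda^2)$, and an irreducible dissipation. The bound with $\varepsilon=0$ is stated for linear couplings in \cite{BPW}.

We ask what survives without these three hypotheses, and prove the following.
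\begin{itemize}
\item For \emph{every} pump, and with no irreducibility, a time--local master equation is accurate to $\mathcal O(\lambda^2)$ for all times and all states (Theorem \ref{main}). Its generator is the Bloch--Redfield generator plus a causal counterterm of order $|\lambda|^3$.
\item In this generality the Lindblad form is impossible, even if the correlations decay like $\e^{-|t|^\alpha}$ with $\alpha<1$ arbitrarily close to $1$ (Theorem \ref{nogo}).
\item With irreducibility, the Lindblad equation of \cite{BP} is accurate to $\mathcal O(|\lambda|+\eta)$ for any pump of strength $\eta$ (Theorem \ref{lind}). The power of $\lambda$ is optimal already under the hypotheses of \cite{BP} (Proposition \ref{sharp}).
\item With analyticity, there is an exact master equation for every pump. Its generator is a power series in $\lambda$ that converges uniformly in time, in the pump and in the number of levels (Theorem \ref{exact}).
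\end{itemize}

The first result has two ingredients. Replacing the reservoir by a fresh one at some instant changes the whole future of the atom by only $\mathcal O(\lambda^2)$. Thus the reduced dynamics almost satisfies the Chapman--Kolmogorov equation. We then show that, in finite dimension, every bounded approximate solution of the non--autonomous Chapman--Kolmogorov equation is close to an exact one. This Ulam--type stability lemma takes the place of the Floquet and spectral theory used in \cite{BP}.

Earlier time--uniform bounds rely on relaxation. For undriven systems, Merkli obtained $\mathcal O(\lambda^2)$ for analytic bosonic form factors \cite{M1} and $\mathcal O(|\lambda|^{1/4})$ for polynomially decaying correlations \cite{M2}, under Fermi golden rule conditions. The non--secular bounds of Ikeuchi and Mori \cite{IM} and of Pei and Chen \cite{PC} concern undriven systems with a gap or with rapid mixing. For arbitrary driving and Gaussian baths, see \cite{ML,NR} and especially Agerskov and Nathan \cite{AN}, whose time--local equation has an exponentially small residual. A small residual can still accumulate, so these estimates alone do not control the solutions for all times.

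Several of our tools have precedents. Refreshed baths appear in \cite{PReB}, and comparisons of Gaussian baths through their covariances in \cite{HZPL}. The complex translation in the proof of Theorem \ref{exact} comes from \cite{JP,BP}. Fixed point equations for time--local generators, slow subspaces and initial slips are studied in \cite{NBW,Br,TR}, and the divergence of such generators in \cite{Dv}. The three--level shuffle in our counterexample is adapted from the classical bit flip with one hidden state \cite{WKO}.

Section \ref{model} describes the model, Section \ref{results} states the results, and Section \ref{proofs} proves them. Two auxiliary facts are collected in Section \ref{app}.

\begin{notation}
Operators carry the operator norm $\|\cdot\|$ or the trace norm $\|\cdot\|_1$. Linear maps on matrices carry the norm induced by $\|\cdot\|_1$, so positive trace--preserving maps have norm one. An evolution family satisfies $\Gamma_{s,s}=\mathbf 1$ and $\Gamma_{t,r}=\Gamma_{t,s}\Gamma_{s,r}$ for $r\le s\le t$. Constants $C$ may change from line to line. They never depend on $\lambda$, on times, or on the pump.
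\end{notation}

\section{The reservoir--impurity--pump model}\label{model}

\subsection{The thermal reservoir}

As in \cite{BP}, the reservoir consists of free fermions with dispersion $|p|$ at inverse temperature $\beta\in(0,\infty)$. It is coupled through radial form factors $\mathrm f_\ell(|p|)\in L^2(\R^3)$, $1\le\ell\le m$. We work directly in the glued representation of \cite{JP}, restricted to radial functions.

Let $\mathcal F$ be the antisymmetric Fock space over $L^2(\R,\mathrm dx)$, with vacuum $\Omega$, number operator $N$, parity $\Theta=(-1)^N$ and fields $\Phi(g)=(a^*(g)+a(g))/\sqrt2$. Put
\[
g_\ell(x)=\frac{\varphi_\ell(x)}{\sqrt{1+\e^{-\beta x}}},\qquad
\varphi_\ell(x)=\overline{\varphi_\ell(-x)}=\sqrt{4\pi}\,x\,\mathrm f_\ell(x)\quad(x\ge0).
\]
The thermal state is represented by $\Omega$, and the freely evolving fields by $\Phi_\ell(t)=\Phi(\e^{itx}g_\ell)$. Their correlations are measured by the bounded even function
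\[
c(t)=\max_{\ell,\ell'}|\langle g_\ell,\e^{itx}g_{\ell'}\rangle| .
\]

\begin{assumption}[First moment]\label{M}
$\int_0^\infty t\,c(t)\dd t<\infty$.
\end{assumption}

\begin{assumption}[Analyticity]\label{A}
The functions $g_\ell$ and $\tilde g_\ell=\e^{-\beta x}g_\ell$ extend analytically to a strip $|\operatorname{Im}x|<\rr_{\max}$, with uniformly bounded $L^2$--norms on horizontal lines.
\end{assumption}

The latter is Assumption 1 of \cite{BP}. It implies exponential decay of $c$, hence Assumption \ref{M}.

\subsection{The impurity and the pump}

The atom has Hilbert space $\C^d$. A \emph{pump} is any measurable, locally bounded family $\{H(t)\}_{t\in\R}$ of self--adjoint $d\times d$ matrices. We write $u_{t,s}$ for its unitary propagator and $\mathcal U_t\rho=u_{t,0}\rho u_{t,0}^*$. The \emph{strength} of the pump relative to a fixed atomic Hamiltonian $H_\at$ is
\[
\eta=\sup_t\|H(t)-H_\at\| .
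\]
In \cite{BP}, $H(t)=H_\at+\eta\cos(\varpi t)H_{\mathrm p}$ with $\eta=\mathcal O(\lambda^2)$, where we normalize $\|H_{\mathrm p}\|=1$.

\subsection{The interaction}

The interaction is $\lambda V$, where $V=\sum_\nu Q_\nu\otimes B_\nu$ is a finite self--adjoint sum. The $Q_\nu$ are matrices, and the $B_\nu$ are monomials of degree at most $\mathrm K$ in the fields $\Phi_\ell(0)$. Let $\E(Q\otimes B)=\langle\Omega,B\Omega\rangle Q$. We assume $\E V=0$. This is no restriction, because $\lambda\E V$ can be added to the pump. (Under Assumption 2 of \cite{BP}, $\E V$ is a scalar.)

The Bloch--Redfield operator is
\[
\mathfrak B_t\rho=-\int_0^\infty\Tr_{\mathcal F}\big[V,[V_{t,\sigma},\rho\otimes|\Omega\rangle\langle\Omega|]\big]\dd\sigma,\qquad
V_{t,\sigma}=\sum_\nu u_{t,t-\sigma}Q_\nu u_{t,t-\sigma}^*\otimes B_\nu(-\sigma).
\]
Since $\E V=0$, only the covariances of the $B_\nu$ enter. By Wick's theorem they are bounded by $Cc(\sigma)$.

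Let $\mathfrak B_\at$ be this operator for $H\equiv H_\at$, and let $P_\epsilon$ be the spectral projections of $\mathfrak L_\at=-i[H_\at,\cdot\,]$. The Lindbladian used in \cite{BP} is the Davies generator $\LR=\sum_\epsilon P_\epsilon\mathfrak B_\at P_\epsilon$. It has the form \cite{Da,DF}
\begin{equation}\label{LR}
\LR\rho=D\rho+\rho D^*+\mathcal J\rho,\qquad \mathcal J\rho=\sum_iL_i\rho L_i^* .
\end{equation}

\begin{assumption}[Irreducibility]\label{I}
The $L_i$ have no common invariant subspace other than $\{0\}$ and $\C^d$.
\end{assumption}

By the KMS condition, the jump operators at opposite Bohr frequencies can be chosen adjoint to each other up to positive factors \cite{DF}. Hence the span of $\mathbf 1$ and the $L_i$, which does not depend on the representation \eqref{LR}, is closed under adjoints. Assumption \ref{I} is therefore equivalent to the bicommutant condition in Assumption 4 of \cite{BP}. Each assumption is used below only where it is stated.

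\section{Microscopic and Effective Dynamics}\label{results}

Let $V(t)=\sum_\nu u_{t,0}^*Q_\nu u_{t,0}\otimes B_\nu(t)$, and let $U_{t,s}$ be the unitary propagator of the bounded family $\lambda V(t)$. The reduced dynamics from time $s$ to time $t\ge s$ is the completely positive trace--preserving map
\[
\Lambda_{t,s}=\mathcal U_t\tilde\Lambda_{t,s}\mathcal U_s^{-1},\qquad
\tilde\Lambda_{t,s}^*(A)=\E\big(U_{t,s}^*(A\otimes\mathbf 1)U_{t,s}\big).
\]
The atomic density matrix of \cite{BP} is $\rho_\at(t)=\Lambda_{t,0}\rho_\at$.

\begin{theorem}[Time--uniform master equation for every pump]\label{main}
Under Assumption \ref{M} there are $C,\lambda_0>0$ with the following property. For $0<|\lambda|\le\lambda_0$ and every pump there is a piecewise continuous family $\{\mathfrak R_t\}_{t\ge0}$ with $\|\mathfrak R_t\|\le C|\lambda|^3$ such that the evolution family $\Gamma$ of the equation
\[
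\dot\rho=-i[H(t),\rho]+\lambda^2\mathfrak B_t\rho+\mathfrak R_t\rho
\]
preserves trace and self--adjointness and satisfies
\[
\sup_{0\le s\le t}\|\Lambda_{t,s}-\Gamma_{t,s}\|\le C\lambda^2 .
\]
The operator $\mathfrak R_t$ depends only on the pump up to time $t$. If $\eta\le|\lambda|$, the same holds with $\LR$ in place of $\mathfrak B_t$, with constants that also depend on $H_\at$.
\end{theorem}

The counterterm is constructed from the exact maps, and is not given by a closed formula. One would like the generator to be a Lindbladian, as in \cite{BP}. This cannot be achieved, whatever rate of convergence one accepts.

\begin{theorem}[Failure of the Lindblad form]\label{nogo}
Let $\beta>0$, $0<\alpha<1$, $d=3$ and $V=\sum_{a\ne b}|a\rangle\langle b|\otimes\Phi_1(0)$. There is a form factor with $c(t)\le C\e^{-|t|^\alpha}$ such that, for each $\lambda=1/n$, $n\in\mathbb N$, some piecewise constant pump has both of the following properties.

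\emph{(i)} $\sup_{t\ge0}\|\Lambda_{t,0}-T_{t,0}\|>1/10$ for the evolution family $T$ of every equation
\[
\dot\rho=-i[h(t),\rho]+\sum_i\Big(L_i(t)\rho L_i(t)^*-\tfrac12\{L_i(t)^*L_i(t),\rho\}\Big)
\]
with locally integrable coefficients, $h=h^*$ and $\sum_iL_i^*L_i\le\mathbf 1$.

\emph{(ii)} $\sup_{0\le s\le t}\|\Lambda_{t,s}-T_{t,s}\|>1/10$ for every evolution family $T$ of positive trace--preserving maps.
\end{theorem}

The pumps in this example are strong. For weak pumps and irreducible dissipation, no counterterm is needed.

\begin{theorem}[Validity of the Lindblad equation]\label{lind}
Under Assumptions \ref{M} and \ref{I}, the evolution family $T^{\mathrm L}$ generated by $-i[H(t),\cdot\,]+\lambda^2\LR$ satisfies, for $0<|\lambda|\le1$ and every pump,
\[
\sup_{s\le t}\|\Lambda_{t,s}-T^{\mathrm L}_{t,s}\|\le C(|\lambda|+\eta).
\]
\end{theorem}

This contains \cite[Theorem 3.1]{BP} with $\varepsilon=0$. It also covers coherences, arbitrary initial states, and pumps of strength $\mathcal O(|\lambda|)$ at the same accuracy. If we keep analyticity instead of irreducibility, the counterterm becomes explicit and the error can be removed.

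\begin{theorem}[Exact master equation]\label{exact}
Under Assumption \ref{A}, fix $0<\rr<\rr_{\max}$. There is $\lambda_1>0$, depending only on $\rr$, $\beta$, $\mathrm K$, the form factors and $\sum_\nu\|Q_\nu\|$, such that the following holds for $|\lambda|<\lambda_1$ and every pump.

\emph{(i)} $\partial_t\Lambda_{t,s}=(-i[H(t),\cdot\,]+\mathfrak K_{t,s})\Lambda_{t,s}$, where $\mathfrak K_{t,s}=\sum_{n\ge2}\lambda^n\mathfrak K^{(n)}_{t,s}$ and $\|\mathfrak K^{(n)}_{t,s}\|\le\rr\lambda_1^{-n}$.

\emph{(ii)} The limit $\mathfrak K_t=\lim_{s\to-\infty}\mathfrak K_{t,s}$ exists. It has an expansion with the same bounds and leading term $\lambda^2\mathfrak B_t$, and it is periodic if the pump is.

\emph{(iii)} If $\Gamma$ is generated by $-i[H(t),\cdot\,]+\mathfrak K_t$, there are maps $S_s$ with
\[
\|\Lambda_{t,s}-\Gamma_{t,s}S_s\|\le(\lambda/\lambda_1)^2\,\e^{-\rr(t-s)/2},\qquad t\ge s .
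\]
\end{theorem}

Setting $t=s$ gives $S_s=\mathbf 1+\mathcal O(\lambda^2)$. So, under Assumption \ref{A}, one may take $\mathfrak R_t=\mathfrak K_t-\lambda^2\mathfrak B_t$ in Theorem \ref{main}, with constants independent of $d$.

\begin{proposition}[Optimality]\label{sharp}
There are undriven two--level models with the following properties for all small $\lambda\ne0$.

\emph{(i)} Assumption \ref{A} holds, and $\sup_{0\le s\le t}\|\Lambda_{t,s}-\Gamma_{t,s}\|\ge\lambda^2/C$ for every evolution family $\Gamma$.

\emph{(ii)} $c(t)=\mathcal O(t^{-2})$, and this supremum is at least $1/32$ for every evolution family $\Gamma$.

\emph{(iii)} $\mathrm K=2$, all hypotheses of \cite{BP} hold, and for some diagonal initial state the populations given by $\Lambda_{t,0}$ and $T^{\mathrm L}_{t,0}$ differ by at least $|\lambda|/C$ at $t=\lambda^{-2}$.
\end{proposition}

One question remains open here: whether Assumption \ref{A} alone allows a time--uniform \emph{Lindblad} approximation for every pump. Theorem \ref{nogo} shows that stretched exponential decay does not.

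\section{Technical Proofs}\label{proofs}

Assumption \ref{M} is in force in Sections \ref{s:cut}--\ref{s:lind}.

\subsection{Renewal of the reservoir}\label{s:cut}

\begin{lemma}[Approximate Chapman--Kolmogorov equation]\label{cut}
For all $\lambda\in\R$, all pumps and all $r\le s\le t$,
\[
\|\Lambda_{t,r}-\Lambda_{t,s}\Lambda_{s,r}\|\le C\lambda^2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat $\tilde\Lambda$. We use the Fock space over $L^2(\R)\oplus L^2(\R)$. For $\xi\in[0,1]$, define $V_\xi(\sigma)$ by replacing each test function $g$ in $V(\sigma)$ by
\[
g\oplus0\quad\text{if }\sigma<s,\qquad\qquad \xi g\oplus\sqrt{1-\xi^2}\,g\quad\text{if }\sigma\ge s .
\]
Both substitutions are isometries. Hence $V_\xi(\sigma)$ is self--adjoint and the propagator $U^\xi$ of $\lambda V_\xi$ is unitary. Two--point functions of fields on opposite sides of $s$ are multiplied by $\xi$, and all others are unchanged.

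Put $F(\xi)=\E(U^{\xi*}_{t,r}AU^\xi_{t,r})$ and expand both propagators in Dyson series. Wick's theorem gives $F(1)=\tilde\Lambda_{t,r}^*A$. In each term the fields with times $\ge s$ form a consecutive block, whose expectation factors out at $\xi=0$. Therefore $F(0)=\tilde\Lambda_{s,r}^*\tilde\Lambda_{t,s}^*A$.

By \eqref{wick}, differentiating a term in $\xi$ gives a sum over pairs of fields at times $\sigma\ge s>\sigma'$. The two fields are replaced by $\Theta$, and the term is multiplied by their original two--point function, which is bounded by $c(\sigma-\sigma')$. At order $n$ there are at most $(\mathrm Kn)^2$ pairs, so the differentiated series converges uniformly in $\xi$.

Now fix the two marked vertices and sum over all the others. This restores propagators $U^\xi$ or their adjoints on the intervals between $r,\sigma',\sigma,t$. Thus $F'(\xi)$ is $\lambda^2$ times an integral over $(\sigma,\sigma')$ of a fixed finite number of terms. Each term is a two--point function times $\E$ of a product of unitaries, of $A$, and of two monomials of $V_\xi$ with one field replaced by $\Theta$. Consequently
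\[
\|F'(\xi)\|\le C\lambda^2\|A\|\int_s^t\!\!\int_r^sc(\sigma-\sigma')\dd\sigma'\dd\sigma\le C\lambda^2\|A\|\int_0^\infty\sigma c(\sigma)\dd\sigma .\qedhere
\]
\end{proof}

\subsection{Dynamics on the time scale $|\lambda|^{-1}$}

Let $T^{\mathrm B}$ be the evolution family generated by $-i[H(t),\cdot\,]+\lambda^2\mathfrak B_t$.

\begin{lemma}[Local approximations]\label{local}
For $0<|\lambda|\le1$ and $0\le t-s\le|\lambda|^{-1}$,
\[
\|\Lambda_{t,s}-T^{\mathrm B}_{t,s}\|\le C\lambda^2,\qquad
\|\Lambda_{t,s}-T^{\mathrm L}_{t,s}\|\le C(\lambda^2+|\lambda|\eta).
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{dyson}
\tilde\Lambda_{t,s}^*A=\sum_{n\ge0}(i\lambda)^n\int_{s<t_1<\dots<t_n<t}\E\big[V(t_1),\dots[V(t_n),A]\dots\big]\dd t_1\cdots\mathrm dt_n .
\end{equation}
Since $\E V=0$, the term $n=1$ vanishes. Moreover, $V$ is a sum of terms $Q\otimes b$, where $b$ is a normally ordered monomial of degree at least one in the $a^*(g_\ell)$ and $a(g_\ell)$.

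Consider the vacuum expectation of a product, in any order, of such monomials $b_1(t_1),\dots,b_n(t_n)$, with $n\ge3$. Any $b_i$ ends with an annihilator or begins with a creator. Anticommute this operator towards the vacuum. We obtain terms with a factor bounded by $c(t_i-t_j)$, $j\ne i$, in which only $b_i$ and $b_j$ have changed. Repeat this with some $b_k$, $k\notin\{i,j\}$, and bound what is left by operator norms. The integrand in \eqref{dyson} is thus at most
\[
C^n\|A\|\sum c(t_i-t_j)\,c(t_k-t_l),
\]
summed over pairs of distinct two--element sets $\{i,j\},\{k,l\}$. This bound is symmetric in the times, so its integral over the simplex is at most $C^n\|A\|(t-s)^{n-2}/n!$. Hence the terms with $n\ge3$ add up to $\mathcal O(\lambda^2)$.

In the term $n=2$, extending the integral over $t_1$ to $-\infty$ costs $C\lambda^2\int_0^\infty\sigma c(\sigma)\dd\sigma$. Therefore
\[
\tilde\Lambda_{t,s}=\mathbf 1+\lambda^2\int_s^t\mathcal U_\sigma^{-1}\mathfrak B_\sigma\mathcal U_\sigma\dd\sigma+\mathcal O(\lambda^2).
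\]
The same formula holds for $\mathcal U_t^{-1}T^{\mathrm B}_{t,s}\mathcal U_s$, because $\lambda^4(t-s)^2\le\lambda^2$. This proves the first bound.

The formula also holds for $T^{\mathrm L}$, with $\LR$ in place of $\mathfrak B_\sigma$. From $\|u_{t,t-\sigma}-\e^{-i\sigma H_\at}\|\le\eta\sigma$ and Assumption \ref{M} we get $\|\mathfrak B_t-\mathfrak B_\at\|\le C\eta$. By the definition of $\LR$, there is a map $Y$ with $\mathfrak B_\at-\LR=[Y,\mathfrak L_\at]$. So
\[
\mathcal U_\sigma^{-1}(\mathfrak B_\sigma-\LR)\mathcal U_\sigma=\partial_\sigma\big(\mathcal U_\sigma^{-1}Y\mathcal U_\sigma\big)+\mathcal O(\eta),
\]
and integration gives the second bound.
\end{proof}

\subsection{Stability of evolution families}

\begin{lemma}[Causal correction of approximate evolution families]\label{ulam}
Let $X$ be a Euclidean space of dimension $n$, $Y\subset X$ a subspace, and $M\ge1$. There are $C,\varepsilon_0>0$, depending only on $n$ and $M$, with the following property. Let $A_{t,s}$, for integers $0\le s\le t$, be operators on $X$ with
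\[
A_{s,s}=\mathbf 1,\quad\|A_{t,s}\|\le M,\quad\ran(A_{t,s}-\mathbf 1)\subset Y,\quad\|A_{t,r}-A_{t,s}A_{s,r}\|\le\varepsilon\le\varepsilon_0 .
\]
Then there is an evolution family $G$ with $\ran(G_{t,s}-\mathbf 1)\subset Y$ and $\|G_{t,s}-A_{t,s}\|\le C\varepsilon$ for all $s\le t$. Moreover, $G_{t,s}$ is determined by the data up to time $t$.
\end{lemma}

\begin{proof}
We prove a more general claim by downward induction on $m\in\{0,\dots,n\}$. The times range over any interval of integers that is bounded below. We are also given linear maps $E_t:\R^m\to X$ with
\[
M^{-1}|y|\le|E_ty|\le M|y|,\qquad A_{t,s}E_s=E_t,
\]
and we require in addition that $G_{t,s}E_s=E_t$. The lemma is the case $m=0$. For $m=n$ we can take $G=A$, since $A_{t,s}=E_tE_s^{-1}$.

Let $m<n$, and let $\Pi_t$ be the orthogonal projection onto $(\ran E_t)^\perp$. Then
\begin{equation}\label{quot}
\Pi_tA_{t,s}=\Pi_tA_{t,s}\Pi_s ,
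\end{equation}
and the same holds for any family that maps $E_s$ to $E_t$. Fix an orthonormal basis $v_1,\dots,v_n$ of $X$ and put $\theta=1/(8nM)$.

\smallskip\noindent\textbf{1. Epochs.} Let $a_0=a$ be the initial time. For $j=1,\dots,n$, let $a_j$ be the first time $t\ge a_{j-1}$ with $|\Pi_tA_{t,a}v_j|<\theta$, and put $I_j=[a_{j-1},a_j)$. If there is no such time, $I_j$ contains all remaining times and the construction ends. Otherwise we reach $b=a_n$. Splitting $A_{b,a}$ at $a_j$ and using \eqref{quot} gives $|\Pi_bA_{b,a}v_j|\le M\theta+\varepsilon$. For small $\varepsilon_0$, therefore,
\begin{equation}\label{quarter}
\|\Pi_bA_{b,a}\|\le1/4 .
\end{equation}
In particular $b>a$. We call $[a,b]$ a complete epoch and start again from $b$. In this way all times are covered by epochs, of which only the last can be incomplete.

\smallskip\noindent\textbf{2. Construction within an epoch.} For $s\le t$ in a non--empty $I_j$, put $e_t=A_{t,a}v_j$ and
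\[
A'_{t,s}=A_{t,s}+(e_t-A_{t,s}e_s)\,\frac{\langle\Pi_se_s,\cdot\,\rangle}{|\Pi_se_s|^2}.
\]
The added operator has norm at most $\varepsilon/\theta$, has range in $Y$, and vanishes for $t=s$. Furthermore, $A'_{t,s}E_s=E_t$ and $A'_{t,s}e_s=e_t$. Since $|e_t|\le M$ and $|\Pi_te_t|\ge\theta$, the map $(E_t,e_t):\R^{m+1}\to X$ is bounded above and below by constants depending only on $n$ and $M$. So $A'$ satisfies the hypotheses for $m+1$, with a larger $M$ and with defect $C\varepsilon$. The induction hypothesis defines $G$ on $I_j$.

For the step leaving $I_j$ we set $G_{a_j,a_j-1}=A_{a_j,a_j-1}$. All one--step maps are now defined, and $G$ is the family of their products. It maps $E_s$ to $E_t$, satisfies the range condition, and uses only past data. Within an epoch, $G_{t,s}$ is a product of at most $2n$ factors, each $C\varepsilon$--close to the corresponding $A$. Hence $\|G_{t,s}-A_{t,s}\|\le C\varepsilon$ there. By \eqref{quarter}, $\|\Pi_bG_{b,a}\|\le1/2$ for every complete epoch if $\varepsilon_0$ is small.

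\smallskip\noindent\textbf{3. Summation over epochs.} Given $s<t$, let $s=t_0<\dots<t_k=t$, where the interior points are the epoch boundaries between $s$ and $t$. Then
\[
G_{t,s}-A_{t,s}=\sum_{i=0}^{k-1}\big(A_{t,t_{i+1}}G_{t_{i+1},t_i}-A_{t,t_i}\big)\,G_{t_i,s}.
\]
Each bracket has norm at most $C\varepsilon$ and vanishes on $\ran E_{t_i}$. We may therefore replace $G_{t_i,s}$ by $\Pi_{t_i}G_{t_i,s}$. By Step 2 and \eqref{quot} for $G$, its norm is at most $C2^{-i}$. The sum is thus at most $C\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $T=T^{\mathrm B}$, or $T=T^{\mathrm L}$ for the last assertion, and put $t_k=k/|\lambda|$. Let $X$ be the space of self--adjoint matrices and $Y$ the traceless ones. By Lemma \ref{cut}, we can apply Lemma \ref{ulam} to $A_{k,j}=\Lambda_{t_k,t_j}$. We get an evolution family $G$, preserving trace and self--adjointness, with $\|G_{k,j}-\Lambda_{t_k,t_j}\|\le C\lambda^2$. Define
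\[
Z_0=\mathbf 1,\qquad Z_{k+1}=G_{k+1,k}\,T_{t_{k+1},t_k}^{-1}.
\]
On intervals of length at most $|\lambda|^{-1}$ we have $\|T^{\pm1}\|\le\e^{C|\lambda|}$. So Lemma \ref{local} gives $\|Z_k-\mathbf 1\|\le C\lambda^2$, and $\log Z_k$ is defined by its power series for small $\lambda$. Set
\[
\mathfrak R_t=|\lambda|\,T_{t,t_k}(\log Z_k)\,T_{t,t_k}^{-1},\qquad t_k\le t<t_{k+1}.
\]
This operator is $\mathcal O(|\lambda|^3)$, preserves self--adjointness, has traceless range, and depends only on the pump up to time $t$. The resulting evolution is
\[
\Gamma_{t,t_k}=T_{t,t_k}\exp\big(|\lambda|(t-t_k)\log Z_k\big),\qquad t_k\le t\le t_{k+1}.
\]
Hence $\Gamma_{t,s}=\Lambda_{t,s}+\mathcal O(\lambda^2)$ when $s$ and $t$ lie in one grid interval. Also $\Gamma_{t_{k+1},t_k}=Z_{k+1}^{-1}G_{k+1,k}Z_k$, so
\[
\Gamma_{t_k,t_j}=Z_k^{-1}G_{k,j}Z_j=\Lambda_{t_k,t_j}+\mathcal O(\lambda^2)
\]
uniformly in $j\le k$. A general $\Gamma_{t,s}$ is a product of at most three maps of these two kinds. Lemma \ref{cut} concludes the proof.\qed

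\subsection{Proof of Theorem \ref{lind}}\label{s:lind}

Divide $[s,t]$ by points $s=s_0<\dots<s_n=t$ with spacing $|\lambda|^{-1}$, the last step being possibly shorter. Then
\[
\Lambda_{t,s}-T^{\mathrm L}_{t,s}=\sum_{k=0}^{n-1}T^{\mathrm L}_{t,s_{k+1}}\big(\Lambda_{s_{k+1},s}-T^{\mathrm L}_{s_{k+1},s_k}\Lambda_{s_k,s}\big).
\]
Each bracket has traceless range, and norm at most $C|\lambda|(|\lambda|+\eta)$ by Lemmata \ref{cut} and \ref{local}. Lemma \ref{mix} bounds $T^{\mathrm L}_{t,s_{k+1}}$ on traceless matrices by $C\e^{-\gamma\lambda^2(t-s_{k+1})}$. These bounds add up to at most $C/|\lambda|$.\qed

\subsection{Proof of Theorem \ref{exact}}

\textbf{1. Complex translation.} Put
\[
\Phi'_\ell(t)=\big(a^*(\e^{itx}g_\ell)-a(\e^{itx}\tilde g_\ell)\big)\Theta/\sqrt2 .
\]
The substitution $x\mapsto-x$ gives $\langle\tilde g_\ell,\e^{itx}g_{\ell'}\rangle=\langle\e^{itx}g_{\ell'},g_\ell\rangle$. By the anticommutation relations, $\Phi'_\ell(t)$ thus commutes with all $\Phi_{\ell'}(t')$. Also $\Phi'_\ell(t)\Omega=\Phi_\ell(t)\Omega$. So, under $B\mapsto B\Omega$, left and right multiplication of a field polynomial $B$ by $\Phi_\ell(t)$ become the operators $\Phi_\ell(t)$ and $\Phi'_\ell(t)$.

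The integrand of \eqref{dyson} is therefore a linear combination of vacuum expectations of products of $a$, $a^*$ and $\Theta$, with times increasing from left to right. Every contraction has the form
\[
\langle b,\e^{i\sigma x}b'\rangle=\e^{-\rr\sigma}\langle b(\cdot-i\rr),\e^{i\sigma x}b'(\cdot+i\rr)\rangle,\qquad\sigma\ge0,
\]
with $b,b'$ among the $g_\ell,\tilde g_\ell$. The equality is a contour shift, allowed by Assumption \ref{A}. Hence the integrand is unchanged if we translate the form factors by $i\rr$ in the creators and by $-i\rr$ in the annihilators, and insert $\e^{-\rr(t_{i+1}-t_i)N}$ between consecutive vertices.

Taking adjoints and summing the series, we find $(\tilde\Lambda_{t,s}\rho)\otimes\Omega=P\psi(t)$. Here $P$ is the vacuum projection on $\mathcal X=\mathcal B(\C^d)\otimes\mathcal F$, and $\psi$ is the mild solution of
\begin{equation}\label{big}
\dot\psi=(-\rr N+\lambda\mathbb V(t))\psi,\qquad\psi(s)=\rho\otimes\Omega .
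\end{equation}
We view $\mathcal X$ as the space of operators $\C^d\to\C^d\otimes\mathcal F$, with the trace norm. The norm continuous operator $\mathbb V(t)$ is a finite sum of products of left and right multiplications by bounded operators. Thus $\|\mathbb V(t)\|\le v$ for some $v>0$ depending only on the quantities listed in the theorem. We write $\mathbb V_{ij}$ for its blocks, where $0$ refers to $P$ and $1$ to $\mathbf 1-P$. Since $\E V=0$, we have $\mathbb V_{00}=0$.

\smallskip\noindent\textbf{2. Riccati equation.} Put $\lambda_1=\rr/(4v)$ and $\mu=|\lambda|v/\rr<1/4$. For $s\in[-\infty,\infty)$, consider the equation
\begin{equation}\label{ric}
X^s(t)=\lambda\int_s^t\e^{-\rr(t-\sigma)N}\big(\mathbb V_{10}+\mathbb V_{11}X^s-X^s\mathbb V_{01}X^s\big)(\sigma)\dd\sigma
\end{equation}
for continuous families of maps from $\ran P$ to $\ker P$. On $\ker P$ we have $N\ge1$. So, on the ball $\sup_t\|X(t)\|\le1/2$, the right--hand side is bounded by $7\mu/4$ and has Lipschitz constant $2\mu$. There is thus a unique solution in this ball. It satisfies $\|X^s\|\le2\mu$ and is analytic in the complex disc $|\lambda|<\lambda_1$.

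Let $K^s=\lambda\mathbb V_{01}X^s$, so that $\|K^s\|\le2\mu^2\rr\le\rr/8$. If $\dot y=K^sy$ and $y(s)=\rho\otimes\Omega$, the product rule shows that $y+X^sy$ solves \eqref{big}. Hence $\partial_t\tilde\Lambda_{t,s}=K^s(t)\tilde\Lambda_{t,s}$. With $\mathfrak K_{t,s}=\mathcal U_tK^s(t)\mathcal U_t^{-1}$, Cauchy's estimates give (i). The coefficients are obtained by iterating \eqref{ric}.

\smallskip\noindent\textbf{3. Loss of memory.} The function $\delta(t)=\|X^s(t)-X^{-\infty}(t)\|$ satisfies
\[
\delta(t)\le2\mu\e^{-\rr(t-s)}+2\mu\rr\int_s^t\e^{-\rr(t-\sigma)}\delta(\sigma)\dd\sigma .
\]
With $\mathfrak K_t=\mathfrak K_{t,-\infty}$, Gronwall's inequality gives $\|\mathfrak K_{t,s}-\mathfrak K_t\|\le2\mu^2\rr\,\e^{-\rr(t-s)/2}$. The first iterate of \eqref{ric} yields the leading term $\lambda^2\mathfrak B_t$. A time shift of the pump shifts $\mathbb V$, up to conjugation by the free evolution, which commutes with $N$. By uniqueness it shifts $\mathfrak K_t$. This proves (ii).

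Finally, $\|\Gamma_{\sigma,t}^{-1}\|\le\e^{\rr(\sigma-t)/8}$. So $S_s=\lim_{\sigma\to\infty}\Gamma_{\sigma,s}^{-1}\Lambda_{\sigma,s}$ exists, and
\[
\Gamma_{t,s}S_s-\Lambda_{t,s}=\int_t^\infty\Gamma_{\sigma,t}^{-1}(\mathfrak K_{\sigma,s}-\mathfrak K_\sigma)\Lambda_{\sigma,s}\dd\sigma .
\]
The norm of the integral is at most $\frac{16}3\mu^2\e^{-\rr(t-s)/2}$, which gives (iii).\qed

\subsection{Proof of Theorem \ref{nogo}}

A slowly decaying correlation can empty a level completely in finite time, which a Lindblad equation cannot do. We use this to move one bit around three levels without loss.

\smallskip\noindent\textbf{1. Complete decay.} For $R\ge4$ let $\mathsf k_R(t)=\e^{-|t|^\alpha}(1-|t|/R)_+$. Both factors are positive definite by P\'olya's criterion. So $\mathsf k_R$ is the Fourier transform of an even probability density. Given $0<\mu\le1$, let
\begin{equation}\label{volt}
\dot q(t)=-\mu^2\int_0^t\mathsf k_R(t-s)q(s)\dd s,\qquad q(0)=1 .
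\end{equation}
We claim that $q$ has a zero if $R$ is large. Suppose that $q>0$ on $[0,R/2]$. Then $q$ decreases there, and $q\ge1/2$ on $[0,1]$. For $1\le t\le R/2$, restricting the integral to $[t-1,t]$ or to $[0,1]$ gives
\[
-\dot q(t)\ge\frac{\mu^2}{2\e}\,q(t)\qquad\text{and}\qquad-\dot q(t)\ge\frac{\mu^2}4\,\e^{-R^\alpha}.
\]
Hence $\frac{\mu^2}{4}\e^{-R^\alpha}\le q(R/2-1)\le\exp\big(-\frac{\mu^2}{2\e}(R/2-2)\big)$, which is false for large $R$. Fix such an $R$. Let $\tau$ be the first zero of $q$, choose $\tau'\in(0,\tau)$ with $q(\tau')^2=1/2$, and put $p=\tau+R$.

\smallskip\noindent\textbf{2. An ideal protocol.} Label the levels modulo $3$. Consider a fermionic reservoir in its vacuum state. During the $k$th window $[kp,kp+\tau]$, $k\ge0$, let the interaction be
\begin{equation}\label{ideal}
\mu\big(|k\rangle\langle k+1|\otimes a^*(\phi^k_t)+\text{adjoint}\big),\qquad\langle\phi^k_t,\phi^{k'}_{t'}\rangle=\delta_{kk'}\mathsf k_R(t-t'),
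\end{equation}
and let it vanish in the pauses between windows. Call the reduced dynamics $\Lambda^0_{t,s}$. As in the case $\xi=0$ of Lemma \ref{cut}, it factorizes over the windows.

Within window $k$, the vectors $|k\rangle\otimes\Omega$ and $|k+2\rangle\otimes\Omega$ do not move. The vector $|k+1\rangle\otimes\Omega$ evolves into $q(t-s)|k+1\rangle\otimes\Omega$ plus $|k\rangle$ tensored with a one--particle vector, where $q$ solves \eqref{volt}. A full window thus transfers level $k+1$ completely to level $k$.

Start from $\Delta_0=|1\rangle\langle1|-|2\rangle\langle2|$. Even windows move its positive part to the empty level, and odd windows do the same for its negative part. So $\Lambda^0_{t,0}\Delta_0$ has eigenvalues
\begin{equation}\label{eig}
(\tfrac12,\tfrac12,-1)\ \text{ at }t=2kp+\tau',\qquad(1,-\tfrac12,-\tfrac12)\ \text{ at }t=(2k+1)p+\tau' .
\end{equation}

\smallskip\noindent\textbf{3. Positive evolutions lose the bit.} We claim that there is $M\in\mathbb N$ such that no family $T$ as in (i) or (ii) stays within $1/8$ of $\Lambda^0$ up to time $2Mp$. In case (i), closeness is required only for $s=0$.

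Suppose that $T$ does. Let $e_2(A)$ be the second largest eigenvalue of $A$. There is $\kappa>0$, independent of $T$ and $M$, such that up to time $2Mp$
\begin{equation}\label{rank}
e_2(T_{t,s}A)\ge\kappa\,e_2(A),\qquad A\ge0,\quad0\le t-s\le2p .
\end{equation}
In case (i), $T_{t,s}A\ge WAW^*$, where $W$ is the propagator of $-ih-\frac12\sum_iL_i^*L_i$, and $W^*W\ge\e^{-2p}$. In case (ii), choose $\delta>0$ with $\|\Lambda^0_{t,s}-\mathbf 1\|\le1/8$ whenever $t-s\le\delta$. For such times, $\|T_{t,s}\Pi-\Pi\|\le1/2$ for every projection $\Pi$ of rank two. Since $A\ge e_2(A)\Pi$ for some such $\Pi$, we get $e_2(T_{t,s}A)\ge e_2(A)/2$. Iteration gives \eqref{rank}.

Let $\Delta_t=T_{t,0}\Delta_0$ and fix $k<M$. Let $A_t$ and $B_t$ be the images under $T_{t,2kp}$ of the positive and negative parts of $\Delta_{2kp}$. Then $A_t\ge\Delta_t$ and $B_t\ge-\Delta_t$, while $\|\Delta_t-\Lambda^0_{t,0}\Delta_0\|\le1/4$. By \eqref{eig}, each of $e_2(A_t)$ and $e_2(B_t)$ is at least $1/4$ at some time in $[2kp,2(k+1)p]$. By \eqref{rank}, both are at least $\kappa/4$ at $t=2(k+1)p$.

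Two planes in $\C^3$ share a unit vector $w$. So, at this time, $A_t$ and $B_t$ both dominate $\frac\kappa4|w\rangle\langle w|$ for some $w$. Therefore
\[
\|\Delta_{2(k+1)p}\|_1\le\Tr A_t+\Tr B_t-\kappa/2=\|\Delta_{2kp}\|_1-\kappa/2 .
\]
As $\|\Delta_0\|_1=2$, this is impossible for $M>4/\kappa$.

\smallskip\noindent\textbf{4. Realization by one thermal reservoir.} For $n\in\mathbb N$, apply Steps 1--3 with $\mu^2=2^{-n}n^{-2}$. Let $\mathsf k^{(n)}$ be the resulting kernel and $j_n$ its density. For energies $E_m>0$ to be chosen, take the form factor with
\[
\tfrac12|g_1(x)|^2=j(x):=\frac1{1+\e^{-\beta x}}\sum_{m\ge1}2^{-m}\big(j_m(x-E_m)+j_m(x+E_m)\big).
\]
The sum is even, so such a form factor exists, and $\int j=1$. Fix $n$, $\lambda=1/n$ and $E=E_n$. The pump is diagonal. In window $k$ it gives the levels $k,k+1,k+2$ the energies $0,E,E/2$. At all other times the energies are $0,E/4,E/2$.

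We claim that $\tilde\Lambda_{t,s}\to\Lambda^0_{t,s}$, uniformly for $0\le s\le t\le2Mp$, along any sequence of choices of the energies with $E\to\infty$ and $E_m\notin(E/8,2E)$ for $m\ne n$.

On each window or pause, the $(a,b)$ entry of $V(t)$, $a\ne b$, is $\e^{i\gamma Et}\Phi_1(t)$ times a constant phase, with $\gamma\in\{\pm\frac14,\pm\frac12,\pm1\}$. Test the two--point function of two such entries against $\chi\in L^1(\R^2)$. Up to the phases, the result is
\[
\int j(\gamma E+y)\,\hat\chi\big(-y,(\gamma+\gamma')E+y\big)\dd y,\qquad\hat\chi(y,y')=\iint\e^{i(yt+y't')}\chi(t,t')\dd t\dd t' .
\]
By dominated convergence in $m$, the function $j(\gamma E+\cdot\,)$ converges in $L^1_{\mathrm{loc}}$ to $2^{-n}j_n$ if $\gamma=1$, and to $0$ otherwise. For $\gamma=-1$ this is due to the Fermi factor. Also, $\hat\chi$ vanishes at infinity. So the two--point functions converge weak--$*$ in $L^\infty$ to $2^{-n}\mathsf k^{(n)}(t-t')$ if $\gamma=1=-\gamma'$, and to $0$ otherwise.

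The limit vanishes between different windows, because they are at least $R$ apart. Within one window the phases cancel. After multiplication by $\lambda^2$, the limits are thus the two--point functions of \eqref{ideal}. By Wick's theorem, each Dyson term is a finite sum of integrals of products of these bounded kernels in disjoint pairs of variables. Hence it converges. The Dyson series converges uniformly in the energies, and $\tilde\Lambda_{t,s}$ is uniformly Lipschitz in $(t,s)$. The claim follows.

Consequently, there is $D_n$ such that $\|\tilde\Lambda_{t,s}-\Lambda^0_{t,s}\|\le1/40$ on this time range whenever $E_n\ge D_n$ and no other $E_m$ lies in $(E_n/8,2E_n)$. Choose the energies recursively with $E_n\ge\max\{D_n,8E_{n-1}\}$. The classes in (i) and (ii) are preserved by passing to the interaction picture. Since $\frac1{10}+\frac1{40}=\frac18$, Step 3 proves both assertions.

\smallskip\noindent\textbf{5. Decay of correlations.} The Fermi factor has the representation
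\[
n_\beta(x):=\frac1{1+\e^{-\beta x}}=\frac12+\frac1{2i\beta}\,\mathrm{p.v.}\!\int\frac{\e^{ix\sigma}}{\sinh(\pi\sigma/\beta)}\dd\sigma .
\]
Therefore, for every real $E$,
\[
\int\e^{-itx}n_\beta(x+E)j_m(x)\dd x=n_\beta(E)\mathsf k^{(m)}(t)+\frac1{2i\beta}\int\e^{iE\sigma}\,\frac{\mathsf k^{(m)}(t-\sigma)-\mathsf k^{(m)}(t)}{\sinh(\pi\sigma/\beta)}\dd\sigma .
\]
The numerator is bounded by $\e^{-|t|^\alpha}(\e^{|\sigma|^\alpha}-1+|\sigma|)$. So the right--hand side is $\mathcal O(\e^{-|t|^\alpha})$, uniformly in $E$ and $m$. Summation over $m$ gives $c(t)\le C\e^{-|t|^\alpha}$.\qed

\subsection{Proof of Proposition \ref{sharp}}

\textbf{1. A solvable model.} Let $H\equiv\frac\varpi2\sigma_z$, and let $V$ be either $\sigma_x\otimes\Phi(g_1)$ or
\begin{equation}\label{quad}
\sigma_x\otimes\Phi(g_1)+\mathbf 1\otimes i\Phi(g_1)\Phi(g_2),\qquad g_2=ixg_1,
\end{equation}
minus its scalar expectation. The two fields in \eqref{quad} anticommute, so $V$ is self--adjoint. Put
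\[
S(t)=\{\Phi_1(t),\Phi_1(0)\}=\int_0^\infty|\varphi_1(x)|^2\cos(tx)\dd x .
\]
Define $\gamma_1=\sigma_x\otimes\Theta$, $\gamma_2=\sigma_y\otimes\Theta$, $\Psi(g)=i\Theta\Phi(g)$ and $\Psi_a=\Psi(g_a)$. The $\gamma_a$ anticommute with each other and with all $\Psi(g)$, and
\[
\sigma_z=-i\gamma_1\gamma_2,\qquad\sigma_x\otimes\Phi(g_1)=-i\gamma_1\Psi_1,\qquad\Phi(g_1)\Phi(g_2)=\Psi_1\Psi_2 .
\]
The Heisenberg equations are thus linear, and $\gamma_a(t)=\sum_b\mathsf R_{ab}(t)\gamma_b+\Psi(h_{a,t})$ for some real matrix $\mathsf R(t)$ and vectors $h_{a,t}$. It follows that
\begin{equation}\label{det}
\Lambda_{s+t,s}^*\sigma_z\in q(t)\sigma_z+\C\mathbf 1,\qquad q:=\det\mathsf R .
\end{equation}
Explicitly, $\dot\gamma_1=-\varpi\gamma_2-2\lambda\Psi_1$ and $\dot\gamma_2=\varpi\gamma_1$. For \eqref{quad}, Duhamel's formula gives, up to freely evolving fields,
\[
\Psi_1=\lambda\big(S*(\gamma_1+\Psi_2)+S'*\Psi_1\big),\qquad\Psi_2=\lambda\big(S'*(\gamma_1+\Psi_2)+S''*\Psi_1\big),
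\]
where $*$ is convolution on $[0,t]$. Denote Laplace transforms by hats and let $F=z\hat S-1$. Then
\[
\hat{\mathsf R}(z)=\begin{pmatrix}z+2\lambda^2k(z)&\varpi\\-\varpi&z\end{pmatrix}^{-1},\qquad k=\frac{\hat S}{(1-\lambda F)^2-\lambda^2zF\hat S}.
\]
For the linear coupling the same formula holds with $k=\hat S$.

\smallskip\noindent\textbf{2. Assertions (i) and (ii).} Take the linear coupling and $\varpi=0$, so that $\dot q=-2\lambda^2S*q$. If an evolution family is within $\varepsilon\le1$ of $\Lambda$, then \eqref{det} gives
\begin{equation}\label{defect}
|q(t+s)-q(t)q(s)|\le4\varepsilon,\qquad s,t\ge0 .
\end{equation}
The choice $\varphi_1=\pi^{-1/4}\e^{-x^2/8}$ satisfies Assumption \ref{A} and gives $S(t)=\e^{-t^2}$. Then
\[
q(2)-q(1)^2=-2\lambda^2\int_0^1\!\!\int_0^1S(t+s)\dd t\dd s+\mathcal O(\lambda^4),
\]
which proves (i).

For (ii), take $|\varphi_1|^2=|x|\e^{-|x|}$. The derivative of $|g_1|^2$ has bounded variation, so $c(t)=\mathcal O(t^{-2})$. For $z>0$,
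\[
w(z):=z\hat q(z)=\frac1{1+2\lambda^2I(z)},\qquad I(z)=\int_0^\infty\frac{x\e^{-x}}{z^2+x^2}\dd x .
\]
The function $I$ decreases from $\infty$ to $0$, and $|zI'(z)|\le1$. At the point where $w=1/2$,
\[
z^2\int_0^\infty\!\!\int_0^\infty\e^{-z(t+s)}\big(q(t+s)-q(t)q(s)\big)\dd t\dd s=w-zw'-w^2\ge\frac14-\frac{\lambda^2}2 .
\]
For $|\lambda|\le1/2$, \eqref{defect} forces $\varepsilon\ge1/32$.

\smallskip\noindent\textbf{3. Assertion (iii).} Take \eqref{quad}, the Gaussian $\varphi_1$, and $H_\at=\frac\varpi2\sigma_z$ with $\varpi>0$. Assumption \ref{A} holds. The jump operators of $\LR$ include $\sigma_\pm$ with positive rates, so Assumption \ref{I} holds too. Since $(\hat SF)(0)=-\sqrt\pi/2$, we can fix a small $\varpi$ with $\re(\hat SF)(i\varpi)\ne0$.

On $\re z\ge-1$ the functions $\hat S$, $F$ and $zF$ are analytic and bounded, being the transforms of $S$, $S'$ and $S''$. So $k=\hat S+2\lambda\hat SF+\mathcal O(\lambda^2)$ there. By Rouch\'e's theorem, $\hat{\mathsf R}$ has exactly two poles in this half--plane for small $\lambda$, namely
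\[
z_\lambda=i\varpi-\lambda^2k(i\varpi)+\mathcal O(\lambda^4)
\]
and its conjugate. Outside fixed discs around $\pm i\varpi$, $\hat{\mathsf R}$ differs from its value at $\lambda=0$ by $\mathcal O(\lambda^2(1+|z|)^{-2})$. Moving the inversion contour to $\re z=-1$ shows that $\mathsf R(t)$ is $\e^{t\re z_\lambda}$ times a rotation, up to $\mathcal O(\lambda^2)$. Hence
\[
q(\lambda^{-2})=\exp\big(-2\re\hat S(i\varpi)-4\lambda\re(\hat SF)(i\varpi)\big)+\mathcal O(\lambda^2).
\]
For the Lindblad equation, the corresponding quantity is $\frac12\Tr(\sigma_z\e^{\LR}\sigma_z)$, because $\LR$ commutes with $\mathfrak L_\at$. It does not depend on $\lambda$. The two therefore differ by at least $|\lambda|/C$. By \eqref{det}, so do the populations for one of the two eigenstates of $H_\at$.\qed

\section{Appendix}\label{app}

\textbf{1.} For fields $\phi_1,\dots,\phi_n$, Wick's theorem states that $\langle\Omega,\phi_1\cdots\phi_n\Omega\rangle$ vanishes for odd $n$. For even $n$ it is the Pfaffian of the antisymmetric matrix with entries $w_{ij}=\langle\Omega,\phi_i\phi_j\Omega\rangle$, $i<j$. The derivative of the Pfaffian in $w_{ij}$ is $(-1)^{j-i-1}$ times the Pfaffian with $i$ and $j$ removed. Since $\Theta\phi\Theta=-\phi$, this reads
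\begin{equation}\label{wick}
\frac{\partial\operatorname{Pf}(w)}{\partial w_{ij}}=\langle\Omega,\phi_1\cdots\phi_{i-1}\,\Theta\,\phi_{i+1}\cdots\phi_{j-1}\,\Theta\,\phi_{j+1}\cdots\phi_n\Omega\rangle .
\end{equation}

\noindent\textbf{2.} The contractivity of Lindblad equations under arbitrary driving is studied in \cite{WMT}. We include a proof of the version used above.

\begin{lemma}[Mixing for every pump]\label{mix}
Under Assumption \ref{I} there are $C,\gamma>0$ such that $\|T^{\mathrm L}_{t,s}\Delta\|_1\le C\e^{-\gamma\lambda^2(t-s)}\|\Delta\|_1$ for all pumps, all $s\le t$ and all traceless $\Delta$.
\end{lemma}

\begin{proof}
It suffices to find $\delta>0$ with $T^{\mathrm L}_{s+\lambda^{-2},s}\rho\ge\delta\mathbf 1$ for all density matrices $\rho$. Indeed, subtracting $\delta\Tr(\cdot)\mathbf 1$ then shows that this map contracts traceless self--adjoint matrices by the factor $1-d\delta$.

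Pass to the interaction picture and rescale time to $[0,1]$. The equation becomes
\[
\dot\rho_t=D_t\rho_t+\rho_tD_t^*+\mathcal J_t\rho_t,
\]
where $(D_t,\mathcal J_t)$ lies in the compact convex hull $\mathcal K$ of the unitary conjugates of the pair $(D,\mathcal J)$ in \eqref{LR}. The measurable maps $[0,1]\to\mathcal K$ form a weak--$*$ compact set. By the Dyson series, $\rho_1$ depends continuously on such a map and on $\rho_0$. So we only need to show that $\rho_1>0$ in each case.

Let $\dot W_t=D_tW_t$, $W_0=\mathbf 1$, and put $\sigma_t=W_t^{-1}\rho_t(W_t^*)^{-1}$. Then
\[
\dot\sigma_t=W_t^{-1}(\mathcal J_t\rho_t)(W_t^*)^{-1}\ge0 .
\]
The range of $\sigma_t$ is thus non--decreasing, and hence constant on some open interval. At almost every $t$ in that interval, $\ran(\mathcal J_t\rho_t)\subset\ran\rho_t$. Since $\mathcal J_t$ is a finite convex combination of conjugates of $\mathcal J$, a unitary image of $\ran\rho_t$ is invariant under all $L_i$. By Assumption \ref{I}, $\rho_t$ has full rank, and so has $\rho_1$.
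\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} J. Agerskov and F. Nathan, Markovian quantum master equations are exponentially accurate in the weak coupling regime, arXiv:2603.04504.
\bibitem{Br} K. Brandner, Dynamics of micro and nanoscale systems in the weak-memory regime: A mathematical framework beyond the Markov approximation, arXiv:2411.12596.
\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Characterization of the quasi-stationary state of an impurity driven by monochromatic light II -- Microscopic foundations, arXiv:1608.06900.
\bibitem{BPW} J.-B. Bru, W. de Siqueira Pedra and M. Westrich, Characterization of the quasi-stationary state of an impurity driven by monochromatic light I -- The effective theory, arXiv:1201.5797.
\bibitem{Dv} D. Davidovic, Nonperturbative resummation of divergent time-local generators: Disentangling non-Markovian dynamics, arXiv:2603.25512.
\bibitem{Da} E. B. Davies, Markovian master equations, Commun. Math. Phys. 39 (1974), 91--110.
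\bibitem{DF} J. Derezi\'nski and R. Fr\"uboes, Fermi golden rule and open quantum systems, in: Open Quantum Systems III, Lecture Notes in Math. 1882, Springer, 2006.
\bibitem{HZPL} Z. Huang, Y. Zhu, G. Park and L. Lin, Unified error bounds for perturbations of non-Markovian open quantum systems in Gaussian environments, arXiv:2411.08741.
\bibitem{IM} T. Ikeuchi and T. Mori, Time-uniform error bound for temporal coarse graining in Markovian open quantum systems, arXiv:2604.21366.
\bibitem{JP} V. Jak\v si\'c and C.-A. Pillet, Non-equilibrium steady states of finite quantum systems coupled to thermal reservoirs, Commun. Math. Phys. 226 (2002), 131--162.
\bibitem{M1} M. Merkli, Quantum Markovian master equations: Resonance theory shows validity for all time scales, Ann. Phys. 412 (2020), 167996.
\bibitem{M2} M. Merkli, Dynamics of open quantum systems II, Markovian approximation, Quantum 6 (2022), 616.
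\bibitem{ML} E. Mozgunov and D. Lidar, Completely positive master equation for arbitrary driving and small level spacing, Quantum 4 (2020), 227.
\bibitem{NR} F. Nathan and M. S. Rudner, Universal Lindblad equation for open quantum systems, Phys. Rev. B 102 (2020), 115109.
\bibitem{NBW} K. Nestmann, V. Bruch and M. R. Wegewijs, How quantum evolution with memory is generated in a time-local way, arXiv:2002.07232.
\bibitem{PC} J.-H. Pei and J.-F. Chen, A nonsecular quantum master equation with detailed balance and second-order error bound, arXiv:2611.24911.
\bibitem{PReB} A. Purkayastha, G. Guarnieri, S. Campbell, J. Prior and J. Goold, Periodically refreshed baths to simulate open quantum many-body dynamics, arXiv:2012.10236.
\bibitem{TR} M. Tokieda and A. Riva, Time-convolutionless master equation applied to adiabatic elimination, arXiv:2409.08332.
\bibitem{WMT} L. H. Wolff, D. Malz and R. Trivedi, Contractivity of time-dependent driven-dissipative systems, arXiv:2602.16067.
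\bibitem{WKO} D. H. Wolpert, A. Kolchinsky and J. A. Owen, A space--time tradeoff for implementing a function with master equation dynamics, Nat. Commun. 10 (2019), 1727.
\end{thebibliography}

\end{document}
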